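\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defs}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\T}{\mathbb T}

\title{The Density of $C_7$-Critical Graphs with Few Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Postle and Smith-Roberge proved that $e(G)\ge\frac{17v(G)-2}{15}$ for every $C_7$-critical graph $G$ other than $C_3$ and $C_5$. A recent approximation lemma of Jafari raises the leading coefficient to $\frac76$, and gives $\frac{2t+1}{2t}$ for $C_{2t+1}$-critical graphs. We show that a critical graph can come close to this density only if it is rich in short cycles. For every $t$ there are $\varepsilon>0$ and $g$ such that every $C_{2t+1}$-critical graph satisfies $e(G)\ge(\frac{2t+1}{2t}+\varepsilon)(v(G)-\tau_g(G))$, where $\tau_g(G)$ is the least number of vertices meeting all cycles of length less than $g$. In particular, for some $\varepsilon>0$, every graph of sufficiently large girth and maximum average degree at most $\frac73+\varepsilon$ admits a homomorphism to $C_7$.
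\end{abstract}

\section{Introduction and Notation}

A lower bound on the number of edges of a minimal non-colourable graph is a colouring theorem for sparse graphs. For ordinary colouring, the asymptotically optimal bound is due to Kostochka and Yancey \cite{KY}. We study the same problem for homomorphisms to odd cycles. Graphs are finite and simple, and $v(G)$ and $e(G)$ count the vertices and edges of $G$.

\begin{defs}
A graph is \emph{$H$-critical} if it has no homomorphism to $H$ and is minimal, under taking subgraphs, with this property.
\end{defs}

Much of the interest in odd cycles comes from the planar case of a conjecture of Jaeger \cite{Jae}, which asserts that planar graphs of girth at least $4t$ map to $C_{2t+1}$. Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} proved this with $6t$ in place of $4t$. For $t=3$, girth $16$ was reached by Postle and Smith-Roberge \cite{PS} and by Cranston and Li \cite{CL}. In 2026, Jafari \cite{Jaf} obtained girth $4t+2$, and Naserasr \cite{Nas} obtained odd girth $4t+3$.

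Without planarity, Borodin, Kim, Kostochka and West \cite{BKKW} showed that a graph of large girth with no homomorphism to $C_{2t+1}$ has a subgraph with at least $1+\frac3{10t-4}$ edges per vertex. Dvo\v r\'ak and Postle \cite{DP} proved that $e(G)\ge\frac{5v(G)-2}4$ for $C_5$-critical graphs other than $C_3$. The main theorem of \cite{PS} is the following.

\begin{thm}[Postle and Smith-Roberge]\label{ps}
Every $C_7$-critical graph $G\notin\{C_3,C_5\}$ satisfies $e(G)\ge\frac{17v(G)-2}{15}$.
\end{thm}

Jafari's work rests on an approximation lemma for integer matrices, which he derives from a result of Alon, Buci\'c and Davies (see \cite[Lemmas 2 and 3]{Jaf}). He applies it to flows, but it also gives the next bound. We claim no novelty for this bound, and record it because it is the one to beat.

\begin{prop}\label{base}
Every $C_{2t+1}$-critical graph $G$ satisfies $e(G)\ge\frac{2t+1}{2t}(v(G)-1)$.
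\end{prop}

For $t=3$ this is stronger than Theorem \ref{ps} once $v(G)>31$. Our main result has a larger leading coefficient. Let $\tau_g(G)$ be the least size of a vertex set that meets every cycle of $G$ of length less than $g$.

\begin{thm}\label{main}
For every integer $t\ge1$ there are $\varepsilon>0$ and $g$ such that every $C_{2t+1}$-critical graph $G$ satisfies
\[
e(G)\ge\Bigl(\frac{2t+1}{2t}+\varepsilon\Bigr)\bigl(v(G)-\tau_g(G)\bigr).
\]
\end{thm}

Thus $C_7$-critical graphs of large girth have at least $(\frac76+\varepsilon)v(G)$ edges. The case $t=2$ likewise improves the coefficient $\frac54$ of \cite{DP} for large girth. Passing to a critical subgraph gives the following.

\begin{cor}
With $\varepsilon$ and $g$ as above, every graph of girth at least $g$ and maximum average degree less than $2+\frac1t+2\varepsilon$ admits a homomorphism to $C_{2t+1}$.
\end{cor}

The constants are effective, but $\varepsilon$ is very small. We do not reach the bound $\frac{27v(G)-20}{23}$ conjectured in \cite{PS}, and we improve on Proposition \ref{base} only when $\tau_g(G)$ is a small fraction of $v(G)$.

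\subsection{Outline}
Section 2 contains the preliminaries, the proof of Proposition \ref{base} and an overview of the main argument. Section 3 describes the structure of a counterexample to Theorem \ref{main}, and Section 4 uses that structure to colour it. Section 5 lists what remains open.

\section{Preliminaries}

Fix $t\ge1$ and put $a=\frac1{2t+1}$. For disjoint vertex sets $S$ and $T$, let $e(S)$ count the edges inside $S$ and $e(S,T)$ the edges between $S$ and $T$.

\subsection{Colouring on the Circle}
Let $\T=\mathbb R/\mathbb Z$, and let $\|\alpha\|$ be the distance from $\alpha$ to $0$ in $\T$. We take the vertex set of $C_{2t+1}$ to be the set $A\subset\T$ of multiples of $a$, two points being adjacent when they differ by $ta=\frac12-\frac a2$ or $(t+1)a=\frac12+\frac a2$. A \emph{colouring} is a homomorphism to this cycle. Let $[\alpha]$ be the point of $A$ nearest to $\alpha$, with ties rounded upwards.

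\begin{lemma}\label{round}
The points $[\alpha]$ and $[\beta]$ are adjacent if either
\begin{enumerate}
\item[(i)] $\|\alpha-\beta-\frac12\|\le\frac a2$, or
\item[(ii)] $\beta\in A$ and $\|\alpha-\beta-\frac12\|<a$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), choose real representatives with $\beta+ta\le\alpha\le\beta+(t+1)a$. Rounding is monotone and commutes with adding $a$, so $[\alpha]-[\beta]\in\{ta,(t+1)a\}$. In (ii) we may assume $(t-\frac12)a<\alpha-\beta<(t+\frac32)a$, and the same conclusion follows.
\end{proof}

\begin{lemma}[Jafari {\cite[Lemma 3]{Jaf}}]\label{jaf}
Let $M$ be an integer matrix with $d\ge1$ linearly independent columns, and let $\mu>0$. Suppose that every set $I$ of rows has rank at least $\mu|I|$. Then for every real vector $b$ there are $x\in\mathbb R^d$ and an integer vector $z$ with $\|Mx-b-z\|_\infty\le\frac{1-\mu}2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{base}]
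For a partition $\mathcal P$ of $V(G)$, let $G/\mathcal P$ be the multigraph obtained by identifying each part to a vertex and deleting loops. It is connected, since $G$ is. Choose $\mathcal P$ to minimize $(1-a)e(G/\mathcal P)-|\mathcal P|$. If the proposition fails, the partition into singletons has value less than $-1$, so $|\mathcal P|\ge2$. By criticality, every part has a colouring.

Merging parts does not decrease the value, so any $j$ vertices of $G/\mathcal P$ span at most $(j-1)/(1-a)$ edges. Hence Lemma \ref{jaf} applies, with $\mu=1-a$, to the oriented edge--vertex incidence matrix of $G/\mathcal P$ with one column deleted. It gives a rotation of the colouring of each part after which every edge of $G$ satisfies Lemma \ref{round}(i). Rounding now colours $G$, a contradiction.
\end{proof}

The proof of Theorem \ref{main} uses neither Lemma \ref{jaf} nor Proposition \ref{base}. It needs only the following outside result.

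\begin{thm}[Haxell \cite{Hax}]\label{hax}
Let $\Delta\ge1$, and let $V_1,\dots,V_r$ be disjoint vertex sets, each of size at least $2\Delta$, in a graph of maximum degree at most $\Delta$. Then some independent set contains one vertex from each $V_i$.
\end{thm}

\subsection{Potential}\label{pot}
All of the following constants depend only on $t$. Put
\[
\gamma=\frac a{10},\qquad K=\frac4{(\gamma a)^2},\qquad \kappa=\frac a{3K},\qquad \sigma=\kappa^8,
\]
and choose a positive integer $D$ with $(1-a)^D\le\sigma/10$. Note that $1/\kappa=1200(2t+1)^5$. Put
\[
\delta=\kappa^{3D+10},\qquad L=8\kappa^{-2D-2},\qquad \eta=\frac\delta{6L},\qquad \lambda=a+2\eta .
\]
In particular $a<\lambda<1.1a$. Finally, let $N\ge D+3$ be a sufficiently large integer and put $g=2N+4$. We write $o(1)$ for a quantity whose absolute value is bounded by a function of $t$ and $N$ alone that tends to $0$ as $N\to\infty$.

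We will prove that every $C_{2t+1}$-critical graph satisfies
\begin{equation}\label{goal}
(1-\lambda)e(G)\ge v(G)-\tau_g(G).
\end{equation}
This is Theorem \ref{main} with $\varepsilon=\frac1{1-\lambda}-\frac1{1-a}$. Until the end of Section 4, $G$ is a counterexample to \eqref{goal}.

We use a potential in the manner of \cite{KY,DP,PS}, with an added boundary term:
\[
p(X)=|X|-(1-\lambda)e(X)-\gamma\,e(X,V(G)\setminus X).
\]
Let $X_0$ be a set of $\tau_g(G)$ vertices meeting all cycles of length less than $g$. Choose $X\supseteq X_0$ with $p(X)$ minimum and, subject to that, with $X$ maximal. Put $U=V(G)\setminus X$. As \eqref{goal} fails, $p(V(G))>|X_0|\ge p(X_0)$, so $X\ne V(G)$. By criticality $G[X]$ has a colouring, which we fix. The graph $G[U]$ has girth at least $g$, and every nonempty $S\subseteq U$ satisfies
\begin{equation}\label{gap}
0<p(X\cup S)-p(X)=|S|-(1-\lambda)e(S)-\gamma\,e(S,U\setminus S)-(1-\lambda-\gamma)e(S,X).
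\end{equation}

\subsection{Outline of the Proof of Theorem \ref{main}}
We extend the colouring of $X$ to $U$. We begin with a map $U\to\T$ that minimizes a weighted quadratic energy. The use of such a minimizer to bound the error on each edge appears, for flows, in Naserasr's proof of Jafari's theorem \cite{Nas}. Here it gives an error of about $\lambda/2$, slightly more than the $a/2$ allowed by Lemma \ref{round}(i).

Two further steps remove the excess. First, where the weights change sharply along an edge, we attach a point of $A$ to that edge and use Lemma \ref{round}(ii), which allows twice the error. Second, on the remaining edges, the nearly extreme errors occur along disjoint directed paths and cycles, which we call strands. We break up the worst strands at well-separated places, chosen so that new long ones are not formed. A shortest-path computation then spreads the room gained over all edges.

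\section{Structure of a Counterexample}

\subsection{Loads}
For real $r$, let $x(r)$ be the unique $x\in(0,1-\lambda)$ such that
\[
\frac x{x+\lambda}=\exp(r)\,\frac{x'}{x'+\lambda},\qquad\text{where }x'=1-\lambda-x.
\]
This function is continuous and increasing, and $x(r)+x(-r)=1-\lambda$. At $r=-\log K$ we have $x'\ge\frac{1-\lambda}2$, so $\frac13\le\frac{x'}{x'+\lambda}\le1$. Since $a\le x+\lambda\le1$, it follows that
\begin{equation}\label{ends}
\kappa\le x(-\log K)\le 1/K<\gamma .
\end{equation}
Define
\[
\ell(r)=\begin{cases}\gamma&\text{if }r<-\log K,\\ x(r)&\text{if }|r|\le\log K,\\ 1-\lambda-\gamma&\text{if }r>\log K.\end{cases}
\]
Suppose positive numbers $R_u$ $(u\in U)$ are given. An edge $uv$ with $u\in U$ places on $u$ the \emph{load} $\ell(\log(R_u/R_v))$ if $v\in U$, and the load $1-\lambda-\gamma$ if $v\in X$.

\begin{lemma}\label{load}
The numbers $R_u$ can be chosen so that every vertex of $U$ has total load at most $1$.
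\end{lemma}
\begin{proof}
For $\rho\in(-\infty,0]^U$ put
\[
\Phi(\rho)=\sum_{uv\in E(G[U])}\Bigl((1-\lambda)\rho_v+\int_0^{\rho_u-\rho_v}\ell(r)\,dr\Bigr)
+\sum_{u\in U}\bigl((1-\lambda-\gamma)e(\{u\},X)-1\bigr)\rho_u .
\]
The term of $uv$ is symmetric in $u$ and $v$, because $\ell(r)+\ell(-r)=1-\lambda$. It differs by a bounded amount from $(1-\lambda-\gamma)\max(\rho_u,\rho_v)+\gamma\min(\rho_u,\rho_v)$. Hence, with $S_r=\{u:\rho_u<-r\}$, the function $\Phi$ differs by a bounded amount from
\[
\int_0^\infty\bigl(p(X\cup S_r)-p(X)\bigr)\,dr .
\]
By \eqref{gap} this tends to infinity with $\max_u|\rho_u|$. So $\Phi$ attains its minimum at some $\rho$.

At this point the left derivative of $\Phi$ in each coordinate $\rho_u$ is at most $0$. Writing $\ell^-$ for the left limit of $\ell$, we get
\[
\sum_{v\in U,\ uv\in E(G)}\ell^-(\rho_u-\rho_v)+(1-\lambda-\gamma)e(\{u\},X)\le1 .
\]
By \eqref{ends}, both jumps of $\ell$ are downwards, so $\ell\le\ell^-$. Take $R_u=\exp(\rho_u)$.
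\end{proof}

Fix these numbers. Let $F$ be the graph on $U$ whose edges are the edges $uv$ of $G[U]$ with $1/K\le R_u/R_v\le K$. Every other edge with an end in $U$ is \emph{steep}. The \emph{soft end} of a steep edge is the end in $U$ that receives load $1-\lambda-\gamma$. The other end is \emph{hard}; it lies in $X$ or receives load $\gamma$. Let $Z$ be the set of vertices of $U$ incident with steep edges.

All distances are measured in $F$, and distances from an edge are measured from its nearer end. An \emph{arc} $e=uv$ is an edge of $F$ directed from $u$ to $v$, and $\bar e=vu$ is its reverse. For a function $h$ on $U$ we write $\nabla h(e)=h(v)-h(u)$. For each arc $uv$ and each $u\in U$, put
\[
x_{uv}=x\Bigl(\log\frac{R_u}{R_v}\Bigr),\qquad
b_{uv}=\frac{x_{vu}}{x_{vu}+\lambda},\qquad
c_{uv}=\frac{x_{uv}(1-x_{uv})}{\lambda R_u},\qquad
m_u=\frac1{R_u}\Bigl(1-\sum_{v:\,uv\in E(F)}x_{uv}\Bigr).
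\]
Lemma \ref{load} gives $m_u\ge0$. The definition of $x(r)$ gives $x_{uv}+x_{vu}=1-\lambda$ and $c_{uv}=c_{vu}$, as well as
\begin{equation}\label{ids}
R_ub_{uv}=R_vb_{vu},\qquad c_{uv}R_u(1-b_{uv})=x_{uv},\qquad c_{uv}R_u(1-1/b_{vu})=x_{uv}-1 .
\end{equation}
Using \eqref{ends}, we also have
\begin{equation}\label{bds}
x_{uv}\ge\kappa,\qquad \kappa\le b_{uv}\le1-a,\qquad \kappa\le c_{uv}R_u\le1/\kappa,\qquad R_u/R_v\le1/\kappa .
\end{equation}
Consequently $F$ has maximum degree at most $1/\kappa$, and $c_e/c_f\le\kappa^{-j-2}$ for edges $e,f$ at distance $j$.

\subsection{Test Functions}
For real functions $h,h'$ on $U$, define
\[
B(h,h')=\sum_{e\in E(F)}c_e\nabla h(e)\nabla h'(e)+\sum_{u\in U}m_uh(u)h'(u).
\]
Equivalently, $B(h,h')=\sum_w\mathcal Lh(w)\,h'(w)$, where
\[
\mathcal Lh(w)=m_wh(w)+\sum_{w':\,ww'\in E(F)}c_{ww'}(h(w)-h(w')).
\]
Every ball of radius $N+1$ in $F$ induces a tree, so we can use the standard product form of a Green function on a tree. If $\dist(u,w)\le N$, let $\Gamma_u(w)$ be $R_u$ times the product of the numbers $b_f$ over the arcs $f$ of the shortest path from $u$ to $w$. Otherwise let $\Gamma_u(w)=0$.

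\begin{lemma}\label{green}
If $|h(w)|\le\xi$ whenever $\dist(u,w)\ge N$, where $\xi\ge0$, then $|B(\Gamma_u,h)-h(u)|\le2\xi/a$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be defined like $\Gamma_u$, but up to distance $N+1$. Suppose $\dist(u,w)\le N$. By \eqref{ids}, a neighbour $w'$ of $w$ contributes $x_{ww'}\Gamma(w)/R_w$ to $\mathcal L\Gamma(w)$ if it is farther from $u$, and $(x_{ww'}-1)\Gamma(w)/R_w$ if it is nearer. So $\mathcal L\Gamma(w)$ is $1$ if $w=u$ and $0$ otherwise.

In the sums below, $ww'$ ranges over the edges with $\dist(u,w)=N$ and $\dist(u,w')=N+1$. Summing $\mathcal L\Gamma$ over the ball of radius $N$ gives
\[
1\ge\sum c_{ww'}(\Gamma(w)-\Gamma(w'))\ge a\sum c_{ww'}\Gamma(w).
\]
The lemma follows, since $0\le\Gamma(w')\le\Gamma(w)$ and
\[
B(\Gamma_u,h)-h(u)=\sum c_{ww'}\bigl(\Gamma(w')h(w)-\Gamma(w)h(w')\bigr).\qedhere
\]
\end{proof}

For an arc $e=uv$ put $h_e=c_e(\Gamma_v-\Gamma_u)$. By \eqref{bds}, $|h_e(w)|\le\kappa^{-1}(1-a)^{\dist(e,w)}$. Hence Lemma \ref{green} gives
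\begin{equation}\label{gram}
B(\Gamma_u,\Gamma_u)=R_u(1+o(1)),\qquad B(h_f,h_e)=c_f(\nabla h_e(f)+o(1))\quad\text{if }\dist(e,f)\le D.
\end{equation}
For $w$ within distance $D+1$ of $e$, the identities \eqref{ids} give
\begin{equation}\label{dip}
h_e(w)=\begin{cases}x_{vu}\Gamma_v(w)/R_v&\text{if $w$ is nearer to $v$ than to $u$,}\\ -x_{uv}\Gamma_u(w)/R_u&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\nabla h_e(e)=1-\lambda$.

\begin{lemma}\label{decay}
Let $\dots,f_{-1},f_0,f_1,\dots$ be consecutive arcs of a path, with $f_0=\bar e$. The following hold whenever the arcs mentioned exist.
\begin{enumerate}
\item[(i)] $\nabla h_e(f_{\pm1})\ge\kappa^2$.
\item[(ii)] $\nabla h_e(f_{\pm i})\le\kappa^{-2}\,\nabla h_e(f_{\pm(i+1)})$ for $1\le i\le D$.
\item[(iii)] $\sum_{1\le|i|\le D}\nabla h_e(f_i)\ge1-\lambda-\sigma/10$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $e=uv$ and $f_{-i}=w_iw_{i-1}$, so that $w_0=v$. By \eqref{bds} and \eqref{dip}, $h_e(w_0)=x_{vu}\ge\kappa$ and $\kappa\le h_e(w_i)/h_e(w_{i-1})\le1-a$. Therefore
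\[
\kappa\,h_e(w_{i-1})\le\nabla h_e(f_{-i})\le h_e(w_{i-1})\le h_e(w_i)/\kappa .
\]
This proves (i) and (ii) for negative indices. Also, $\sum_{i=1}^D\nabla h_e(f_{-i})=h_e(w_0)-h_e(w_D)\ge x_{vu}(1-(1-a)^D)$. Positive indices are symmetric, with $x_{uv}$ in place of $x_{vu}$. Adding the two sums gives (iii).
\end{proof}

\subsection{A Map of Minimum Energy}
A \emph{configuration} consists of a map $\theta:U\to\T$ and a point $\phi_e\in A$ for each steep edge $e$. If the hard end of $e$ lies in $X$, we require $\phi_e$ to be its colour. Each steep edge $e$ gives rise to one or two \emph{anchors}:
\begin{itemize}
\item a \emph{soft anchor} at its soft end, with \emph{strength} $1-\lambda-2\gamma$ and \emph{target} $\phi_e+\frac12$;
\item if its hard end is in $U$, a \emph{hard anchor} there, with strength $\gamma/2$ and target $\phi_e$.
\end{itemize}
Let anchor $i$ have vertex $u_i$, strength $\mu_i$ and target $\alpha_i$, and put $k_i=\mu_i/R_{u_i}$. Each strength is $\gamma/2$ less than the corresponding load, so Lemma \ref{load} gives
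\begin{equation}\label{spare}
\sum_{i:\,u_i=u}k_i\le m_u-\frac\gamma{2R_u}\qquad(u\in Z).
\end{equation}
By compactness, we may fix a configuration that minimizes the \emph{energy}
\[
\sum_{uv\in E(F)}c_{uv}\bigl\|\theta(v)-\theta(u)-\tfrac12\bigr\|^2+\sum_ik_i\|\theta(u_i)-\alpha_i\|^2 .
\]
Choose representatives $y(uv)\in[-\frac12,\frac12]$ of $\theta(v)-\theta(u)-\frac12$ such that $y(\bar e)=-y(e)$, and representatives $y_i\in[-\frac12,\frac12]$ of $\theta(u_i)-\alpha_i$. The \emph{slack} of an arc $e$ is
\[
s(e)=\lambda/2-y(e).
\]
Note that $s(e)+s(\bar e)=\lambda$.

\begin{lemma}\label{min}
If $N$ is sufficiently large, then the following hold.
\begin{enumerate}
\item[(i)] Every arc has slack at least $-\eta$. Every arc within distance $D$ of $Z$ has slack at least $\delta$.
\item[(ii)] If the arcs $e$ and $f$ lie on different edges and $\dist(e,f)\le D$, then
\[
s(f)-\nabla h_e(f)\ge-\frac{c_e}{c_f}\,s(e)-\eta .
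\]
\item[(iii)] Soft anchors have $|y_i|\le0.7a$, and hard anchors have $|y_i|\le\frac a2-\frac{\gamma a}8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h:U\to\mathbb R$, let $z$ be an integer function on arcs with $z(\bar e)=-z(e)$, and let $j=(j_i)$ be real. Put
\[
Q(h,z,j)=\sum_{e\in E(F)}c_e\bigl(y(e)+\nabla h(e)-z(e)\bigr)^2+\sum_ik_i\bigl(y_i+h(u_i)-j_i\bigr)^2 .
\]
The minimum energy is $Q(0,0,0)$. If $j$ is integral, then $Q(h,z,j)$ is at least the energy of $(\theta+h,\phi)$, and so $Q(h,z,j)\ge Q(0,0,0)$. In particular, the part of $Q(h,0,0)$ that is linear in $h$ vanishes. Expanding and using \eqref{spare}, we find for all $h,z,j$ that
\begin{equation}\label{exp}
\begin{split}
Q(h,z,j)-Q(0,0,0)\le{}&B(h,h)-\frac\gamma2\sum_{w\in Z}\frac{h(w)^2}{R_w}+\sum_ik_ij_i\bigl(j_i-2y_i-2h(u_i)\bigr)\\
&+\sum_{e\in E(F)}c_ez(e)\bigl(z(e)-2y(e)-2\nabla h(e)\bigr).
\end{split}
\end{equation}
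Let $1_e$ take the value $1$ on $e$, $-1$ on $\bar e$, and $0$ elsewhere.

(i) Take $(h,z,j)=(h_e,1_e,0)$. By \eqref{gram} and $\nabla h_e(e)=1-\lambda$, we obtain
\[
0\le c_e(2s(e)+o(1))-\frac\gamma2\sum_{w\in Z}\frac{h_e(w)^2}{R_w}.
\]
This gives the first statement. If $w\in Z$ is within distance $D$ of $e$, then $|h_e(w)|\ge\kappa^{D+1}$ and $c_eR_w\le\kappa^{-D-1}$. Hence $s(e)\ge\frac\gamma4\kappa^{3D+3}-o(1)\ge\delta$.

(ii) Take $(h,z,j)=(h_e+h_f,1_e+1_f,0)$. By \eqref{gram} and the symmetry of $B$, both $B(h_e,h_f)$ and $c_e\nabla h_f(e)$ equal $c_f\nabla h_e(f)+(c_e+c_f)o(1)$. Thus
\[
0\le2c_es(e)+2c_f\bigl(s(f)-\nabla h_e(f)\bigr)+(c_e+c_f)o(1).
\]
Now divide by $2c_f$ and use $c_e/c_f\le\kappa^{-D-2}$.

(iii) Fix an anchor $i$. Take $z=0$, let $j$ be zero except at $i$, and take $h=j_ik_i\Gamma_{u_i}$. For $|j_i|\le1$, the right side of \eqref{exp} is at most
\begin{equation}\label{anc}
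k_i\bigl(j_i^2(1-\mu_i)-2j_iy_i+o(1)\bigr).
\end{equation}
For a soft anchor, the choices $j_i=\pm1$ give $|y_i|\le\lambda/2+\gamma+o(1)\le0.7a$.

Suppose instead that $i$ is the hard anchor of a steep edge $e$ with soft end $u$. Take $j_i=\pm a$, and consider the configuration in which $\theta$ becomes $\theta+h$ and $\phi_e$ becomes $\phi_e+j_i$. Each term of its energy is at most the corresponding term of $Q(h,0,j)$, except possibly for the soft anchor of $e$. That term is at most
\[
\frac1{4R_u}\le\frac1{4KR_{u_i}}=\frac{k_i}{2\gamma K}=k_i\frac{\gamma a^2}8 .
\]
Minimality and \eqref{anc} now give $2a|y_i|\le a^2(1-\frac\gamma2)+\frac{\gamma a^2}8+o(1)$. So $|y_i|\le\frac a2-\frac{3\gamma a}{16}+o(1)$, as required.
\end{proof}

Fix $N$ so that Lemma \ref{min} holds. Call an arc \emph{tight} if its slack is less than $\sigma$, and \emph{very tight} if its slack is less than $\delta$. If $e$ is very tight and $f$ is an arc on another edge with $\dist(e,f)\le D$, then Lemma \ref{min}(ii) gives
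\begin{equation}\label{pair}
s(f)-\nabla h_e(f)\ge-\kappa^{-D-2}\delta-\eta\ge-\frac\sigma{20D}.
\end{equation}

\begin{lemma}\label{branch}
Two distinct arcs of slack less than $\kappa^5$ have neither the same head nor the same tail.
\end{lemma}
\begin{proof}
Suppose $e$ and $f$ are such arcs with a common head or tail. Then $f$ and $\bar e$ are consecutive on a path, so $\nabla h_e(f)\ge\kappa^2$ by Lemma \ref{decay}(i). Lemma \ref{min}(ii) gives $s(f)\ge\kappa^2-\kappa^{-2}\kappa^5-\eta>\kappa^5$, a contradiction.
\end{proof}

The reverse of a tight arc is not tight. So by Lemma \ref{branch}, the tight arcs form vertex-disjoint directed paths and cycles. We call these components \emph{strands}.

\section{Cutting the Strands}

\subsection{Selecting the Cuts}
Two distinct very tight arcs $e$ and $e'$ \emph{conflict} if either
\begin{itemize}
\item $\dist(e,e')\le2D+1$, or
\item some strand is a path with one end within distance $D$ of $e$ and the other end within distance $D$ of $e'$.
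\end{itemize}
At most $\kappa^{-j-1}$ vertices lie within distance $j$ of a given vertex or edge. Each vertex is incident with at most two tight arcs and lies on at most one strand. Hence a very tight arc conflicts with at most
\[
2\kappa^{-2D-2}+\kappa^{-D-1}\cdot2\kappa^{-D-1}=L/2
\]
others.

The very tight arcs also form disjoint directed paths and cycles. Divide each of these into blocks of $L$ consecutive arcs, with fewer than $L$ arcs left over. By Theorem \ref{hax}, we can \emph{select} one arc from each block so that no two selected arcs conflict. Any $3L$ consecutive very tight arcs of a path or cycle contain a block, and so contain a selected arc.

Let $z$ be the sum of $1_e$ over the selected arcs $e$. Give each arc $f$ the \emph{weight}
\begin{equation}\label{wt}
\omega(f)=s(f)+z(f)-\eta=\frac a2-y(f)+z(f).
\end{equation}
The weight of a directed path or cycle is the sum of the weights of its arcs.

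\subsection{Paths and Cycles Have Almost Non-negative Weight}

\begin{lemma}\label{paths}
Let $P$ be a cycle of $F$, or a path of $F$ with both ends in $Z$, traversed in either direction. Then $\omega(P)\ge-\sigma$.
\end{lemma}
\begin{proof}
Suppose that $P$ contains the reverses of exactly $r$ selected arcs. For each such selected arc $e$, its \emph{window} consists of $\bar e$ and the $D$ arcs of $P$ on each side of $\bar e$. These arcs exist by the girth condition if $P$ is a cycle, and by Lemma \ref{min}(i) if $P$ is a path. Selected arcs are at distance at least $2D+2$ from one another. Hence the windows are disjoint, consecutive windows are separated by at least one arc, and $z$ vanishes on each window except at its middle arc.

Deleting the arcs of the windows divides the rest of $P$ into at most $r+1$ \emph{stretches}. We bound the weights of windows and stretches separately. An arc $f\ne\bar e$ in the window of $e$ is \emph{spare} if $s(f)-\nabla h_e(f)\ge\sigma$.

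\medskip\noindent\textbf{Claim 1.} \emph{A window with $k$ spare arcs has weight at least $k\sigma-\sigma/4$.}

Let $W$ be the window of $e$. We have $s(\bar e)+z(\bar e)=\lambda-s(e)-1\ge\lambda-1-\delta$ and $(2D+1)\eta\le\delta$. So Lemma \ref{decay}(iii) gives
\[
\omega(W)\ge\sum_{f\in W,\ f\ne\bar e}\bigl(s(f)-\nabla h_e(f)\bigr)-\frac\sigma{10}-2\delta .
\]
By \eqref{pair}, the sum is at least $k\sigma-\sigma/10$. The claim follows.

\medskip\noindent\textbf{Claim 2.} \emph{A stretch has weight at least $-\delta$. If it contains an arc that is not tight, its weight is at least $\sigma-2\delta$.}

On a stretch $z\ge0$, so $\omega+2\eta\ge0$ by Lemma \ref{min}(i). Among any $3L$ consecutive arcs, one is selected or is not very tight, and on that arc $\omega+2\eta\ge\delta$. For a stretch with $n$ arcs, the sum of $\omega+2\eta$ is therefore at least $\delta\lfloor n/(3L)\rfloor\ge2\eta n-\delta$. An arc that is not tight contributes at least $\sigma$ to this sum, of which at most $\delta$ has been counted. This proves the claim.

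\medskip\noindent\textbf{Claim 3.} \emph{Let $T$ be a stretch running from the window of $e$ to the window of $e'\ne e$. Then $T$ contains an arc that is not tight, or one of the two half-windows next to $T$ contains a spare arc.}

Suppose not. Then $T$ lies in a strand. Number the arcs of $P$ so that $f_0=\bar{e'}$; thus $f_{-D-1}$ is the last arc of $T$. Let $f_{-i}$ be the first arc after $T$ that is not tight. Since $f_0$ is not tight, $0\le i\le D$.

The preceding arc $f_{-i-1}$ is tight and within distance $D$ of $e'$, so \eqref{pair} gives $\nabla h_{e'}(f_{-i-1})<2\sigma$. By Lemma \ref{decay}(i), $i\ne0$. By Lemma \ref{decay}(ii), $\nabla h_{e'}(f_{-i})<2\sigma\kappa^{-2}$. As $f_{-i}$ is not spare,
\[
s(f_{-i})<2\sigma\kappa^{-2}+\sigma<\kappa^5 .
\]
By Lemma \ref{branch}, no other arc with the same tail as $f_{-i}$ is tight. So the strand containing $T$ ends at that tail, which is within distance $D$ of $e'$.

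The same argument, followed backwards along $P$ with heads in place of tails, shows that this strand begins within distance $D$ of $e$. Thus the selected arcs $e$ and $e'$ conflict. This contradiction proves the claim.

\medskip
Claim 3 applies to at least $r-1$ stretches, and each half-window is next to only one stretch. Combining the three claims,
\[
\omega(P)\ge-\frac{r\sigma}4-(r+1)\delta+\max(r-1,0)(\sigma-\delta)\ge-\sigma.\qedhere
\]
\end{proof}

\subsection{Completing the Colouring}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be a cycle of $F$, traversed in either direction. The sum of $y$ over $C$ is congruent to $-|C|/2$ modulo $1$. By \eqref{wt}, $\omega(C)$ is congruent to $|C|(t+1)a$ modulo $1$, and so is an integer multiple of $a$. Since $\sigma<a$, Lemma \ref{paths} gives $\omega(C)\ge0$. Also $\omega(f)+\omega(\bar f)=a$ for every arc $f$. Hence no closed walk has negative weight.

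Add a source joined to each vertex of $Z$ by an arc of weight $0$, and to each vertex of $U\setminus Z$ by an arc of weight $\sum_f|\omega(f)|$. Let $H(u)$ be the least weight of a path from the source to $u$. Then $\nabla H\le\omega$ on every arc of $F$. By Lemma \ref{paths}, $-\sigma\le H\le0$ on $Z$. Put $\theta'=\theta+H$, and give each $u\in U$ the colour $[\theta'(u)]$.

Let $f=uv$ be an arc of $F$. Applying $\nabla H\le\omega$ to $f$ and $\bar f$ gives $|y(f)+\nabla H(f)-z(f)|\le a/2$. Thus $\|\theta'(v)-\theta'(u)-\frac12\|\le a/2$, and $u$ and $v$ have adjacent colours by Lemma \ref{round}(i).

Let $e$ be a steep edge with soft end $u$ and hard end $v$. If $v\in X$, its colour is $\phi_e$ by definition. If $v\in U$, then $v\in Z$, and Lemma \ref{min}(iii) gives
\[
\|\theta'(v)-\phi_e\|\le\frac a2-\frac{\gamma a}8+\sigma<\frac a2 ,
\]
so its colour is again $\phi_e$. Similarly $\|\theta'(u)-\phi_e-\frac12\|\le0.7a+\sigma<a$. By Lemma \ref{round}(ii), $u$ and $v$ have adjacent colours.

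All other edges lie in $G[X]$. We have therefore coloured $G$, which contradicts its criticality. This proves \eqref{goal}, and with it the theorem.
\end{proof}

\section{Open Questions}

For $t\ge2$, no girth assumption can raise the coefficient in Theorem \ref{main} to $1+\frac1{2t-2}$. Indeed, by a theorem of Erd\H os \cite{Erd} there are $(2t+2)$-critical graphs of arbitrarily large girth. Replacing each edge by a path of length $2t-1$ gives a $C_{2t+1}$-critical graph \cite[Proposition 5.1]{PS}, and it has fewer than $\frac{2t-1}{2t-2}$ edges per vertex. So the best coefficient for large girth is greater than $1+\frac1{2t}$ and at most $1+\frac1{2t-2}$.

\begin{question}
Is the best coefficient for $C_7$-critical graphs of large girth at least $\frac{27}{23}$?
\end{question}

The essential use of girth in our proof is the construction of the functions $\Gamma_u$, which decay at a fixed rate along every short path from $u$. We have no substitute for them when short cycles are plentiful. The following would be the next step towards the conjecture of Postle and Smith-Roberge.

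\begin{question}
Are there $\varepsilon>0$ and $c$ such that every $C_7$-critical graph $G$ satisfies $e(G)\ge(\frac76+\varepsilon)v(G)-c$?
\end{question}

\end{document}
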